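\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\Er}{\mathcal E_{\rm rad}}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\step}[1]{\smallskip\noindent{\bf step #1}}

\title{A short proof of stable chemotactic blow up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Rapha\"el and Schweyer on stable singularity formation for radial solutions of the planar parabolic-elliptic Patlak-Keller-Segel model. It applies to all positive radial data of supercritical mass in their energy space, and rests on a comparison of the solution with its own dilations and on three exact moment identities.
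\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting of the problem}

This paper concerns radial solutions of the Patlak-Keller-Segel system
\begin{equation}\label{pks}
\left\{\begin{array}{l}
\pa_tu=\nabla\cdot(\nabla u+u\nabla\phi_u),\\[2pt]
\nabla\phi_u=\frac{x}{2\pi|x|^2}\star u,\\[2pt]
u_{|t=0}=u_0>0,
\end{array}\right.\qquad t\ge0,\ \ x\in\R^2,
\end{equation}
which describes diffusing cells attracted by a chemical that they emit \cite{Patlak}, \cite{KS}. The mass $\int u$ is preserved both by the flow and by the symmetry $u\mapsto\theta u(\theta t,\sqrt\theta x)$. The ground state
$$Q(x)=\frac{8}{(1+|x|^2)^2},\qquad \int Q=8\pi,$$
is a stationary solution. Solutions of mass at most $8\pi$ are global and the others blow up in finite time, see \cite{BDP}, \cite{Wei}. The problem is to describe the singularity.

\subsection{Previous results}

Herrero and Vel\'azquez \cite{HV} found by matched asymptotics a radial solution which concentrates $Q$ at a scale slightly below $\sqrt{T-t}$, and Vel\'azquez \cite{V} gave formal arguments for its stability. Rapha\"el and Schweyer \cite{RS} proved that this regime occurs for an open set of radial data near $Q$, and this is the theorem we reprove. Collot, Ghoul, Masmoudi and Nguyen \cite{CGMN} obtained the exact constant in the blow up speed and the stability under non radial perturbations, using the spectral analysis of their companion paper \cite{CGMNspec}. A construction by gluing is due to Buseghin, D\'avila, del Pino and Musso \cite{BDPM}.

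The result closest to ours is that of Mizoguchi \cite{Miz}, who showed that all radial blow up solutions have the same speed and profile. Her proof proceeds by comparison with the special solution, and so takes one of the above constructions as an input. We refer to the recent survey of Buseghin and Collot \cite{BC} for an account of it and of the whole radial theory.

\subsection{Connection with critical problems}

The proof in \cite{RS} follows a scheme designed for critical dispersive equations, see \cite{RR}. One builds an approximate solution, proves coercivity estimates for the linearized operator at $Q$, derives modulation equations, and closes a bootstrap with a higher order energy. The proofs in \cite{CGMN} and \cite{BDPM} also perturb an approximate solution and need a fine linear theory around $Q$. None of these steps appears below. We use instead that the radial problem is a scalar parabolic equation with a quadratic nonlinearity in divergence form.

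\subsection{Statement of the result}

We work in the spaces of \cite{RS}, defined by the norms
$$\|\e\|_{L^2_Q}^2=\int\frac{\e^2}{Q},\qquad
\|\e\|_{H^2_Q}=\|\Delta\e\|_{L^2_Q}+\Big\|\frac{\nabla\e}{1+|x|}\Big\|_{L^2_Q}+\|\e\|_{L^2},$$
and $\|\e\|_{\E}=\|\e\|_{H^2_Q}+\|\e\|_{L^1}$. We write $\Er$ for the radial functions in $\E$.

\begin{theorem}[Stable and universal blow up]\label{main}
Let $u_0\in\Er$ with $u_0>0$ and $\int u_0>8\pi$, and let $u\in\mathcal C([0,T),\E)$ be the maximal solution of \eqref{pks}.

\noindent{\em (i) Blow up}: $T<+\infty$ and $\|u(t)\|_{L^\infty}\to+\infty$ as $t\to T$.

\noindent{\em (ii) Profile}: for $t\in[0,T)$, define $\lambda(t)$ and $\e(t)$ by
$$\int_{|x|\le\lambda(t)}u(t,x)\,dx=4\pi,\qquad u(t,x)=\frac1{\lambda^2(t)}(Q+\e)\Big(t,\frac x{\lambda(t)}\Big).$$
Then $\|\e(t)\|_{H^2_Q}\to0$ as $t\to T$.

\noindent{\em (iii) Speed}: as $t\to T$,
\begin{equation}\label{speed}
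\lambda(t)=\sqrt{T-t}\;e^{-\sqrt{\frac{|\log(T-t)|}{2}}+O(1)}.
\end{equation}

\noindent{\em (iv) Stability near $Q$}: for any $\alpha^*>0$, the set
$$\mathcal O=\Big\{u_0=Q+\e_0\in\Er:\ u_0>0,\ \ \|\e_0\|_\E<\alpha^*,\ \ \int\e_0>0\Big\}$$
is not empty, and its elements satisfy $8\pi<\int u_0<8\pi+\alpha^*$. Each $u_0\in\mathcal O$ has a neighborhood in $\Er$ in which all positive data satisfy {\em (i)--(iii)}.
\end{theorem}

\noindent{\it Comments on the result}

\smallskip
{\it 1. On the stability statement}. Theorem \ref{main} contains \cite[Theorem 1.1]{RS}. As in that paper, data and perturbations are radial, and our method says nothing about the non radial stability proved in \cite{CGMN}. Stability costs nothing here, because the only assumption besides positivity is the open condition $\int u_0>8\pi$.

\smallskip
{\it 2. On what is new}. The universality of the speed and of the profile is known from \cite{Miz}. Our contribution is the proof, which uses no earlier result on \eqref{pks}. Its only inputs are the weak and strong maximum principles and the interior $L^p$ and Schauder estimates for linear parabolic equations \cite{Lieb}, and the singular Gronwall lemma \cite[Lemma 7.1.1]{Henry}. In Appendix \ref{appconst}, which is not needed for the theorem, the same identities give the value of the $O(1)$ term in \eqref{speed}. It agrees with the one found in \cite{CGMN}.

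\smallskip
{\it 3. On the sources of the method}. The partial mass and its comparison principle go back to \cite{JL}, and the four dimensional form \eqref{eqf} is standard, see \cite{SW}, \cite{BC}. Comparing a solution with its dilations is an idea of B\'enilan and Crandall \cite{BCr}. Testing \eqref{pks} against a backward heat kernel to prove blow up is done in \cite{BZ}. The quantization of the concentrated mass and the type II character of the blow up, which we reprove in Proposition \ref{propQ}, are known from the work of Senba and Suzuki \cite{Senba}, \cite{Suzuki}. Projecting the self similar flow on the modes of its linear part, and discarding a growing mode because the solution is bounded, is classical \cite{FK}, \cite{HV}. The main new ingredient is the logarithmic moment $P$ of section \ref{secspeed}, whose evolution replaces the matching of inner and outer expansions.

\smallskip
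\noindent{\bf Notations}. We write $A\lesssim B$ if $A\le CB$ for a constant which may depend on $u_0$, $A\asymp B$ if $A\lesssim B\lesssim A$, and $A\sim B$ if $A/B\to1$. We let $v_\pm=\max(\pm v,0)$ and $\jx=\sqrt{1+|x|^2}$. Integrals in $y$ are over $(0,+\infty)$.

\subsection{Strategy of the proof}

Let $8\pi n(t,\xi)$ be the mass in the disc $|x|^2\le4\xi$.

\smallskip
{\it Step 1: Monotonicity}. Since $n$ increases with $\xi$, the comparison principle gives $n(\theta t,\theta\xi)\ge n(t,\xi)$ for $\theta\ge1$. This inequality yields scale invariant bounds, shows that the concentrated mass is $8\pi$, and forces the convergence to $Q$.

\smallskip
{\it Step 2: Moment identities}. Set $v=1-n$, $y=\xi/(T-t)$ and $\tau=-\log(T-t)$. One expects $v\approx\frac{\nu}{\nu+y}-a$, where $\nu=\frac{\lambda^2}{4(T-t)}$ is the size of the bubble and $a$ is the excess of mass in the parabolic zone. We test the equation against $e^{-y}$, $ye^{-y}$ and $y\log y\,e^{-y}$. The first identity controls the growing mode, and the other two read, to leading order,
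$$a_\tau\approx-\nu,\qquad a\approx\nu|\log\nu|.$$
This gives $|\log\nu|\approx\sqrt{2\tau}$, which is \eqref{speed}. To justify the computation we only need to know $v$ up to multiplicative constants, and this follows from Step 1 and one linear barrier.

\smallskip
Section \ref{secmass} carries out Step 1 and section \ref{secspeed} carries out Step 2. Section \ref{secend} concludes the proof of Theorem \ref{main}. The local Cauchy theory is recalled in Appendix \ref{appcauchy}.

\section{Monotonicity of the partial mass}\label{secmass}

In this section we prove that the solution blows up by concentrating $Q$. We fix $u$ as in Theorem \ref{main} and set $\kappa=\frac1{8\pi}\int u_0>1$. By Lemma \ref{cauchy}, $u$ is positive, it is smooth for $t>0$, and if $T<+\infty$ then $\jx u$ is unbounded on $[0,T)\times\R^2$.

\subsection{Setting up the equations}

Let
$$\xi=\frac{|x|^2}4,\qquad n(t,\xi)=\frac1{8\pi}\int_{|x'|^2\le4\xi}u(t,x')\,dx',\qquad \mu(t)=\frac{\lambda^2(t)}4.$$
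Then $n$ increases from $0$ to $\kappa$, with $n_\xi=u/2$ and $n(t,\mu(t))=1/2$. Since $|\nabla\phi_u|=4n/|x|$, integrating \eqref{pks} over a disc gives
\begin{equation}\label{eqn}
n_t=\xi n_{\xi\xi}+2nn_\xi=G_\xi,\qquad G=\xi n_\xi-n(1-n).
\end{equation}
The function $f=n/\xi=\int_0^1u(t,\sigma|x|)\sigma\,d\sigma$, viewed as a radial function on $\R^4$, is smooth for $t>0$ and satisfies
\begin{equation}\label{eqf}
f_t=\Delta f+f\,x\cdot\nabla f+2f^2,\qquad u=2f+x\cdot\nabla f .
\end{equation}
Given a finite $T'\in(0,T]$, we introduce the self similar variables
$$\tau=-\log(T'-t),\qquad y=\frac{\xi}{T'-t},\qquad v(\tau,y)=1-n(t,\xi).$$
The function $v$ decreases in $y$ from $1$ to $1-\kappa$, and
\begin{equation}\label{eqv}
v_\tau=(yv_y+v-v^2)_y-yv_y=yv_{yy}+(2n-y)v_y.
\end{equation}
Let $\psi=p(y)e^{-y}$, where $p$ is a polynomial or $p=y\log y$. The flux $yv_y+v-v^2$ and the function $y\psi'$ vanish at $y=0$, so we may integrate by parts without boundary terms:
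\begin{equation}\label{moment}
\frac d{d\tau}\int v\psi=\int v\,(y\psi''+y\psi'+\psi)+\int v^2\psi'.
\end{equation}
For $\psi=e^{-y}$ this reads
\begin{equation}\label{eqI}
I'=I-J,\qquad\mbox{where}\quad I=\int ve^{-y},\quad J=\int v^2e^{-y}.
\end{equation}
As $I$ and $J$ are bounded, it follows that
\begin{equation}\label{Ipos}
I(\tau)=\int_\tau^{+\infty}e^{\tau-\sigma}J(\sigma)\,d\sigma\ge0.
\end{equation}
In other words $\int n(t,(T'-t)y)e^{-y}dy\le1$ for $0<t<T'$. If $T$ were infinite, letting $T'\to+\infty$ would give $\kappa\le1$. Hence $T<+\infty$, and from now on we take $T'=T$.

\subsection{The monotonicity formula}

\begin{lemma}[Comparison with dilations]\label{lemmono}
For $\theta\ge1$ and $0\le t<T/\theta$,
\begin{equation}\label{mono}
n(\theta t,\theta\xi)\ge n(t,\xi).
\end{equation}
Consequently, for $0<t<T$:

\noindent{\em (i)} $\mu(t)/t$ is nonincreasing;

\noindent{\em (ii)} $G+\xi n/t$ is nonnegative and nondecreasing in $\xi$.
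\end{lemma}

\begin{proof}
Let $f^\theta=\theta f(\theta t,\sqrt\theta x)=n(\theta t,\theta\xi)/\xi$, and define $u^\theta$ by the same scaling. Both $f$ and $f^\theta$ solve \eqref{eqf}, so $d=f^\theta-f$ solves
$$d_t=\Delta d+f\,x\cdot\nabla d+(u^\theta+2f)\,d\qquad\mbox{in }\R^4.$$
The function $d$ and the coefficients are bounded on compact subintervals of $[0,T/\theta)$, and $d\ge0$ at $t=0$ because $n(0,\cdot)$ is increasing. The maximum principle gives \eqref{mono}. Taking $\xi=\mu(t)$ yields $\mu(\theta t)\le\theta\mu(t)$, which is (i). Differentiating \eqref{mono} at $\theta=1$ yields $tn_t+\xi n_\xi\ge0$. Hence $(G+\xi n/t)_\xi\ge n/t\ge0$, and (ii) follows since $G(t,0)=0$.
\end{proof}

\begin{lemma}[Pointwise bounds]\label{lempoint}
For $T/2\le t<T$ and $j,k\ge0$,
\begin{gather}
1-n\le\frac\mu\xi+\frac\xi t\quad\mbox{for }\xi>0,\label{upper}\\
|\nabla^ku|\le\frac{C_k}{(\lambda+|x|)^{2+k}}\quad\mbox{for }|x|\le2,\qquad u\le\frac C{|x|}\quad\mbox{for }|x|\ge2,\label{boundu}\\
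|\pa_t^j\pa_\xi^kn|\le C_{j,k}\,\xi^{-j-k}\quad\mbox{for }0<\xi\le1.\label{boundn}
\end{gather}
\end{lemma}

\begin{proof}
\step1 An ordinary differential inequality. Let $q=\xi/n=1/f$. By Lemma \ref{lemmono} (ii),
\begin{equation}\label{odeq}
q_\xi=1-\frac G{n^2}\le1+\frac qt.
\end{equation}
For $\xi\ge\mu$ we have $q\le2\xi$, with equality at $\xi=\mu$. Integrating \eqref{odeq} from $\mu$ gives $q\le\xi+\mu+\xi^2/t$, and \eqref{upper} follows from $1-n\le\frac1n-1=\frac q\xi-1$. For $\xi\le\mu$, \eqref{upper} is trivial.

Next let $\xi_0=\min(\mu,t/4)$, so that $q(\xi_0)\ge2\xi_0$. By \eqref{odeq}, $(q+t)e^{-\xi/t}$ is nonincreasing in $\xi$. Hence for $\xi\le\xi_0$,
$$q+t\ge(2\xi_0+t)\Big(1-\frac{\xi_0}t\Big)\ge t+\frac{\xi_0}2.$$
For $t\ge T/4$, Lemma \ref{lemmono} (i) shows that $\mu/t$ is bounded, so $\xi_0\gtrsim\mu$. Since also $f\le\kappa/\xi$, we conclude that
\begin{equation}\label{boundf}
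0<f\lesssim(\lambda+|x|)^{-2}\quad\mbox{and}\quad\lambda\lesssim1\qquad\mbox{for }T/4\le t<T.
\end{equation}

\step2 Derivatives. Fix $t\ge T/2$ and $x\in\R^4$. Let $\rho=\lambda(t)+|x|$ and $\delta=c\min(1,\rho)$, where $c=\frac14\min(1,\sqrt T)$. For $t-\delta^2\le t'\le t$, Lemma \ref{lemmono} (i) gives $\lambda(t')\ge\lambda(t)/2$. By \eqref{boundf}, $F(s,z)=\rho^2f(t+\delta^2s,x+\delta z)$ is therefore bounded on $[-1,0]\times\{|z|\le1\}$, uniformly in $(t,x)$. It solves
$$F_s=\Delta F+F\,\frac{\delta(x+\delta z)}{\rho^2}\cdot\nabla F+\frac{2\delta^2}{\rho^2}F^2,$$
which we view as a linear equation with bounded coefficients. The interior $L^p$ estimate and then the Schauder estimates bound all derivatives of $F$ at $(0,0)$. Thus $|\nabla^kf|\le C_k\rho^{-2}\min(1,\rho)^{-k}$. This gives \eqref{boundu} since $u=2f+x\cdot\nabla f$, and \eqref{boundn} since $n=\xi f$ solves \eqref{eqn}.
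\end{proof}

By \eqref{boundn}, $n$ and $u$ extend smoothly up to $t=T$ for $0<\xi\le1$.

\subsection{Convergence to the ground state}

We set
$$\nu=\frac{\mu}{T-t},\qquad N(t,\eta)=n(t,\mu(t)\eta).$$

\begin{proposition}[Blow up profile]\label{propQ}
As $t\to T$, we have $\nu\to0$, and
\begin{equation}\label{conv}
v\to0\quad\mbox{and}\quad N\to\frac\eta{1+\eta}\qquad\mbox{in }\mathcal C^1_{\rm loc}(0,+\infty).
\end{equation}
\end{proposition}

\begin{proof}
\step1 The parabolic zone. Let $n_*=\lim_{\xi\to0}n(T,\xi)$. By \eqref{boundn}, as $\theta\to0$ the solutions $n(T+\theta s,\theta y)$ of \eqref{eqn} are precompact in $\mathcal C^\infty_{\rm loc}(\{s\le0,\ y>0\})$. Any limit $n_\infty$ solves \eqref{eqn} and equals $n_*$ at $s=0$. Moreover $n_\infty\le n_*$, because \eqref{mono} gives
\begin{equation}\label{monoT}
n(t,\xi)\le n(T,T\xi/t).
\end{equation}
The strong maximum principle implies $n_\infty\equiv n_*$. Taking $s=-1$, we find that $v\to1-n_*$ in $\mathcal C^1_{\rm loc}(0,+\infty)$.

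By \eqref{eqI} and dominated convergence, $I'\to n_*(1-n_*)$. Since $I$ is bounded, $n_*\in\{0,1\}$. If $n_*=0$, then \eqref{monoT} bounds $\mu$ from below on $[T/2,T)$, so $\jx u$ is bounded by \eqref{boundu}, a contradiction. Hence $n_*=1$ and $v\to0$. Since $v\ge1/2$ for $y\le\nu$, this forces $\nu\to0$.

\step2 The core. By step 1, $G(t,T-t)=-(v_y+v-v^2)(\tau,1)\to0$. By Lemma \ref{lemmono} (ii),
$$\sup_{\xi\le T-t}|G(t,\xi)|\le|G(t,T-t)|+\frac{\kappa(T-t)}t\to0.$$
Hence $\eta N_\eta=N(1-N)+o(1)$ uniformly for $\eta\le1/\nu$, with $N(t,1)=1/2$. Continuous dependence for this ordinary differential equation gives \eqref{conv}.
\end{proof}

\section{The law of concentration}\label{secspeed}

In this section we relate the size $\nu$ of the bubble to the excess of mass in the parabolic zone. All estimates are for large $\tau$, and we write $\ell=\log(1/\nu)$.

\subsection{Moment identities}

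Besides $I$ and $J$, we consider
\begin{align*}
a&=-\int v\,ye^{-y},& P&=\int v\,y\log y\,e^{-y},\\
K&=\int v^2ye^{-y},& L&=\int v^2(y-1)\log y\,e^{-y},
\end{align*}
and the positive quantity
$$S=I+a=\int v\,(ye^{-y})'=\int|v_y|\,ye^{-y}.$$
All of them tend to zero by \eqref{conv}. The expression $y\psi''+y\psi'+\psi$ vanishes for $\psi=ye^{-y}$, and equals $(1-y)e^{-y}$ for $\psi=y\log y\,e^{-y}$. Hence \eqref{moment} gives the exact system
\begin{equation}\label{system}
I'=I-J,\qquad a'=K-J,\qquad P'=S+J-L.
\end{equation}

\subsection{Bounds in the parabolic zone}

\begin{lemma}[Control of the solution by $a$]\label{lemv}
As $\tau\to+\infty$,
\begin{equation}\label{slow}
a\sim S>0,\qquad \nu+J+|a'|=o(a),
\end{equation}
and for all $y>0$,
\begin{equation}\label{boundv}
|v|\lesssim\min\Big(1,\frac\nu y\Big)+a(1+y).
\end{equation}
\end{lemma}

\begin{proof}
\step1 Lower bounds on $S$. The density satisfies $u_t-\Delta u-\nabla\phi_u\cdot\nabla u=u^2\ge0$. By the strong maximum principle, it is positive on $\{|x|=1\}$ up to and including $t=T$. By the weak one, $u\gtrsim1$ on $[T/2,T)\times\{|x|\le1\}$. Since $|v_y|=e^{-\tau}u/2$, we get $S\gtrsim e^{-\tau}$. Next, for any $R>1$, \eqref{conv} gives
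$$\frac S\nu\ge e^{-R\nu}\int_1^R\eta N_\eta\,d\eta\to\int_1^R\frac{\eta\,d\eta}{(1+\eta)^2}.$$
The last integral diverges as $R\to+\infty$, so $\nu=o(S)$.

\step2 Rough bounds. From \eqref{upper}, $v\le1$ and $e^{-\tau}\lesssim S$,
\begin{equation}\label{vplus}
v_+\le\min\Big(1,\frac\nu y\Big)+CSy.
\end{equation}
Since $a\le S$ by \eqref{Ipos}, it follows that
$$\int v_-ye^{-y}=a+\int v_+ye^{-y}\lesssim S.$$
As $v_-$ is nondecreasing in $y$, this implies $v_-\le C_RS$ for $y\le R$. We use this for $y\le R$, and $v_-^2\le\kappa v_-y/R$ for $y\ge R$. With \eqref{vplus}, we obtain
$$J\le C(\nu+S^2)+C_R^2S^2+\frac{CS}R$$
for all $R$. Hence $J=o(S)$, and by \eqref{system} and \eqref{Ipos},
$$S'=I+K-2J\ge-S/2\qquad\mbox{for }\tau\ge\tau_0.$$

\step3 The barrier. By \eqref{eqv}, $-v$ solves the linear equation $w_\tau=yw_{yy}+(2n-y)w_y$. For $B>0$, the function $BSy$ is a supersolution on $\{\tau\ge\tau_0,\ y\ge4\kappa\}$, since there
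$$S'y-(2n-y)S\ge S\Big(\frac y2-2\kappa\Big)\ge0.$$
If $B$ is large, then $-v\le BSy$ at $\tau=\tau_0$, and also at $y=4\kappa$ by step 2. Since $v$ is bounded, $-v-BSy\to-\infty$ as $y\to+\infty$, and the maximum principle applies. Hence $v_-\lesssim S(1+y)$ for all $y>0$. Together with \eqref{vplus}, this is \eqref{boundv} with $S$ in place of $a$. In particular $K\lesssim\nu+S^2=o(S)$.

\step4 The growing mode. It remains to prove that $I=o(S)$, for then $a\sim S$ and $a'=K-J=o(a)$. Fix $0<\delta<1/4$ and let $X=I-\delta S$. By \eqref{system}, $X'=(1-\delta)I+o(S)$. So for large $\tau$, $X>0$ implies $X'\ge I/2\ge X/2$. If $X$ were positive at some large time, it would then grow exponentially, whereas it is bounded. Hence $I\le\delta S$ for large $\tau$.
\end{proof}

We insert \eqref{boundv}, and the lower bound $v\ge1/2$ on $[0,\nu]$, into the definitions of the moments. This gives
\begin{equation}\label{est1}
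\nu\lesssim J\lesssim\nu+a^2,\qquad \nu\ell\lesssim L\lesssim\nu\ell+a^2,\qquad K\lesssim\nu^2\ell+a^2,\qquad|P|\lesssim a,
\end{equation}
where the lower bound on $L$ uses $(y-1)\log y\ge0$. Likewise, the change of variables $y=\nu\eta$ in the contribution of $\min(1,\nu/y)$ gives
\begin{equation}\label{est2}
L-\ell J=\int v^2\Big(\log\frac\nu y+y\log y\Big)e^{-y}=O(\nu+\ell a^2).
\end{equation}

\subsection{The matching condition}

\begin{proposition}[Size of the bubble]\label{propmatch}
For large $\tau$, $\nu\ell\asymp a$.
\end{proposition}

\begin{proof}
Let $C_0$ be such that $|P|\le C_0a$, and fix $h=2C_0+1$. By \eqref{slow}, $a(\sigma)\sim a(\tau)$ uniformly for $|\sigma-\tau|\le h$. Integrating the last equation in \eqref{system} thus gives
\begin{equation}\label{average}
\int_\tau^{\tau+h}L\,d\sigma=(h+o(1))\,a(\tau)+P(\tau)-P(\tau+h).
\end{equation}
By the choice of $h$, the right hand side is comparable to $a(\tau)$. By \eqref{est1} and $a^2=o(a)$, so is $\int_\tau^{\tau+h}\nu\ell\,d\sigma$.

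We remove the time average by monotonicity. For $\sigma\le\sigma'\le\sigma+h$, Lemma \ref{lemmono} (i) gives $\nu(\sigma')\le(1+o(1))e^h\nu(\sigma)$. Since $s\log(1/s)$ is increasing near $0$, also
\begin{equation}\label{onesided}
(\nu\ell)(\sigma')\le(1+o(1))\,e^h(\nu\ell)(\sigma).
\end{equation}
Therefore
$$a(\tau)\lesssim\int_\tau^{\tau+h}\nu\ell\,d\sigma\lesssim(\nu\ell)(\tau)\lesssim\int_{\tau-h}^\tau\nu\ell\,d\sigma\lesssim a(\tau).\qedhere$$
\end{proof}

\section{Sharp description of the singularity formation}\label{secend}

We now integrate \eqref{system}, and upgrade \eqref{conv} to a convergence in $H^2_Q$.

\begin{proof}[Proof of Theorem \ref{main}]
\step1 Blow up speed. Let $A=\log(1/a)$. Proposition \ref{propmatch} gives
$$\nu\asymp\frac aA,\qquad\ell=A+\log A+O(1),\qquad\ell a^2=o(\nu).$$
By \eqref{est1}, $J\asymp\nu$ and $\ell K=o(\nu)$, so that
$$aA'=J-K\asymp\nu.$$
In particular $A'>0$ and $a/A$ decreases, so \eqref{Ipos} gives $I\lesssim a/A\lesssim aA'$. By \eqref{est2},
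$$L=\ell(J-K)+O(\nu)=\big(A+\log A+O(1)\big)\,aA'.$$
The last equation in \eqref{system} now becomes
\begin{equation}\label{final}
\Big(\frac Pa\Big)'=1+\frac{I+J-L}a+\frac Pa\,A'=1-\big(A+\log A+O(1)\big)A'.
\end{equation}
Since $P/a$ is bounded and $A'>0$, integration gives
$$\tau=\frac{A^2}2+A\log A+O(A)=\frac12(A+\log A)^2+O(A).$$
Hence $A\sim\sqrt{2\tau}$ and $\ell=A+\log A+O(1)=\sqrt{2\tau}+O(1)$. As $\lambda^2=4(T-t)e^{-\ell}$, this is \eqref{speed}.

\step2 Exterior bound. We claim that
\begin{equation}\label{ext}
\sup_{T/2\le t<T}\int_{|x|\ge2}\big(|x|^4|\Delta u|^2+|x|^2|\nabla u|^2+u^2\big)<+\infty.
\end{equation}
Let $\chi\ge0$ be a smooth radial function, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$. We replace the core of $u$ by a bump of the same mass:
$$U=(1-\chi)u+c(t)\chi,\qquad c(t)=\frac{\int\chi u}{\int\chi}.$$
For $|x|\ge2$ we have $U=u$ and, by radial symmetry, $\nabla\phi_U=\nabla\phi_u$. So $F=U_t-\nabla\cdot(\nabla U+U\nabla\phi_U)$ is supported in $|x|\le2$. Apart from the bounded quantity $c(t)$, it involves only the values of $u$, $\nabla\phi_u$ and their derivatives on $1\le|x|\le2$, because $c'\int\chi=-\int\nabla\chi\cdot(\nabla u+u\nabla\phi_u)$. By \eqref{boundu}, $\|F\|_\E$, $\|U\|_{L^1}$ and $\|\jx U\|_{L^\infty}$ are bounded on $[T/2,T)$. Lemma \ref{cauchy} (ii) gives \eqref{ext}.

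\step3 Convergence in $H^2_Q$. We have
$$(Q+\e)(t,z)=\lambda^2u(t,\lambda z)=8N_\eta(t,|z|^2),$$
so $\e\to0$ pointwise for $z\ne0$ by \eqref{conv}. By \eqref{boundu}, $|\nabla^k\e|\le C_k\langle z\rangle^{-2-k}$ for $|z|\le2/\lambda$. Ascoli's theorem then shows that $\e\to0$ in $\mathcal C^2_{\rm loc}(\R^2)$. Now
$$\|\e\|_{H^2_Q}^2\asymp\int\big(\langle z\rangle^4|\Delta\e|^2+\langle z\rangle^2|\nabla\e|^2+\e^2\big)\,dz.$$
On $|z|\le2/\lambda$ the integrand is $O(\langle z\rangle^{-4})$, so this region contributes $o(1)$ by dominated convergence. On $|z|\ge2/\lambda$, the contribution of $Q$ is $O(\lambda^2)$, and so is that of $\lambda^2u(t,\lambda z)$ by \eqref{ext} and scaling. This proves (ii). Since $T<+\infty$ and $\lambda^2u(t,0)\to8$, (i) holds as well.

\step4 Stability. The set $\mathcal O$ contains $(1+\delta)Q$ for small $\delta>0$, and on it $0<\int u_0-8\pi\le\|\e_0\|_\E<\alpha^*$. Any positive $\tilde u_0\in\Er$ with $\|\tilde u_0-u_0\|_\E<\int u_0-8\pi$ has mass larger than $8\pi$, and so satisfies (i)--(iii).
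\end{proof}

\appendix

\section{The Cauchy problem in the energy space}\label{appcauchy}

This appendix recalls the standard local theory, in the form used above. Let $\|g\|_*=\|g\|_{L^1}+\|\jx g\|_{L^\infty}$.

\begin{lemma}[Local theory]\label{cauchy}
{\em (i)} For positive $u_0\in\Er$, \eqref{pks} has a unique maximal solution $u\in\mathcal C([0,T),\Er)$. It is positive, conserves mass, and is smooth with bounded derivatives on compact subintervals of $(0,T)$. If $T<+\infty$, then $\|u(t)\|_*$ is unbounded.

\noindent{\em (ii)} Let $U\in\mathcal C([t_0,t_1),\Er)$ solve $U_t=\nabla\cdot(\nabla U+U\nabla\phi_U)+F$, with $t_1<+\infty$. If $\|U\|_*+\|F\|_\E$ is bounded, then so is $\|U\|_\E$.
\end{lemma}

\begin{proof}
The norm of $H^2_Q$ is equivalent to $\|\jx^2\Delta g\|_{L^2}+\|\jx\nabla g\|_{L^2}+\|g\|_{L^2}$. The weights are polynomial, so on bounded time intervals
$$\|e^{t\Delta}g\|_\E+\sqrt t\,\|\nabla e^{t\Delta}g\|_\E\lesssim\|g\|_\E.$$
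Let $g$ be radial. Then $\|g\|_*\lesssim\|g\|_\E$, by the Sobolev embedding and
$$|g(r)|\le\int_r^{+\infty}|g'|\lesssim r^{-1}\big\||x|\nabla g\big\|_{L^2}.$$
The field $\nabla\phi_g=\frac x{|x|^2}\int_0^{|x|}g(r)\,r\,dr$ satisfies $|\nabla\phi_g|+\jx|\nabla^2\phi_g|\lesssim\|g\|_*$ and $\Delta\nabla\phi_g=\nabla g$. The Leibniz rule thus gives, for $g,h\in\Er$,
$$\|h\nabla\phi_g\|_\E\lesssim\|g\|_*\|h\|_\E+\|h\|_*\|g\|_\E.$$
In case (ii), Duhamel's formula yields $\|U(t)\|_\E\lesssim1+\int_{t_0}^t(t-s)^{-1/2}\|U(s)\|_\E\,ds$, and the singular Gronwall lemma concludes. In case (i), the same estimates make Duhamel's formula a contraction for a time depending only on $\|u_0\|_\E$, and (ii) gives the blow up criterion. Smoothness follows from parabolic regularity, positivity from the maximum principle, and the conservation of mass from the divergence form.
\end{proof}

\section{The value of the constant}\label{appconst}

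This appendix is not used in the proof of Theorem \ref{main}. It recovers the constant of \cite{CGMN}, \cite{Miz} from \eqref{system}. We write $\gamma$ for Euler's constant.

\begin{proposition}
As $t\to T$, $\ \lambda(t)\sim2e^{-1-\frac\gamma2}\sqrt{T-t}\;e^{-\sqrt{\frac{|\log(T-t)|}2}}$.
\end{proposition}

\begin{proof}
\step1 The quadratic terms. By \eqref{boundv} and $a\asymp\nu\ell$, the region $y\ge\sqrt\nu$ contributes $o(\nu)$ to $J$ and to the integral in \eqref{est2}. For $y=\nu\eta\le\sqrt\nu$ we have $|v|\lesssim\min(1,1/\eta)$, and $v\to(1+\eta)^{-1}$ by \eqref{conv}. Since $\int_0^{+\infty}(1+\eta)^{-2}\log\eta\,d\eta=0$, dominated convergence gives
$$J\sim\nu,\qquad L=\ell J+o(\nu).$$

\step2 The moment $P$. Let $D=\int|v_y|y^2e^{-y}=\int v\,(2y-y^2)e^{-y}$. By \eqref{moment} and \eqref{boundv}, $D'=-D+O(\nu)$, so $D=o(a)$ by \eqref{slow}. The function $\Psi(y)=\int_0^ys(\log s-1+\gamma)e^{-s}ds$ vanishes at infinity, because $\Gamma'(2)=1-\gamma$. Hence $|\Psi|\le(\delta y+C_\delta y^2)e^{-y}$ for any $\delta>0$, and
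$$|P+(1-\gamma)a|=\Big|\int v_y\Psi\Big|\le\delta S+C_\delta D.$$
This shows that $P/a\to\gamma-1$.

\step3 Conclusion. The relations \eqref{average} and \eqref{onesided} hold for any fixed $h>0$, and the first now reads $\int_\tau^{\tau+h}\nu\ell\,d\sigma\sim ha$. Letting $h\to0$ gives $\nu\ell\sim a$, that is $\ell=A+\log A+o(1)$. So $J\sim aA'\sim a/A$, and $I\sim J$ by dominated convergence in \eqref{Ipos}. The identity \eqref{final} becomes
$$\Big(\frac Pa\Big)'=1-\big(A+\log A-1-\gamma+o(1)\big)A'.$$
Integrating, $\tau=\frac12(A+\log A-2-\gamma)^2+o(A)$. Hence $\ell=\sqrt{2\tau}+2+\gamma+o(1)$, and we conclude from $\lambda^2=4(T-t)e^{-\ell}$.
\end{proof}

\end{document}
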